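# Exact scaling of nonlinear Granger causality in a neuronal ensemble with delays and correlated input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how nonlinear Granger causality depends on the sampling interval $\Delta$ in a recurrent network of noisy integrate-and-fire neurons with depressing synapses and transmission delays. Along a synapse, from the postsynaptic potential to the membrane potential of the target, it is of order $\Delta$ for almost all weights. In the opposite direction, any shared input raises it to order $\Delta^\beta$, with an explicit exponent $\beta<1$ that does not depend on the wiring. We also obtain the dependence on lag and delay, and from it a formula for the percentage of synapses with a divergent reverse causality rate. All bounds are proved at finite network size and arbitrary coupling strength.

## I. Introduction

Cortical neurons share part of their input and communicate with delays, and both features shape the causal interactions inferred from their activity. Marinazzo, Pellicoro and Stramaglia [1] simulated a network of leaky integrate-and-fire (LIF) neurons and applied a nonlinear version [2] of Granger causality [3] to postsynaptic potentials (PSPs) and membrane potentials. They found that the percentage of significant interactions varies with the delays and with the spatial correlation of the stimulus, and they gave a qualitative interpretation.

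Later work related linear Granger causality to the wiring of LIF networks [4] and found it proportional to the sampling interval $\Delta$ at fine sampling [5]. Barnett and Seth [6] derived this proportionality for linear processes with delays, and the corresponding rates underlie continuous-time transfer entropy [7]. For spike trains, Tian et al. [8] related four causality measures by expanding in $\Delta$. Wakhloo and Mizera [9] recover connectivity from high-frequency correlations in large asynchronous networks. Common input is a familiar source of spurious causality [10], but to our knowledge its effect on the nonlinear measure has not been determined for a recurrent LIF network.

Here we find the exact order of the nonlinear measure, in both directions, for the model of [1]. Shared input turns out to change the power of $\Delta$. A finite causality rate then fails to exist, and the wrong direction dominates.

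Two earlier ideas enter the analysis. First, the law of a Brownian passage time, conditioned on a correlated noise, can be singular [11,12]; a related effect in neural coding is described in [13]. Second, Bush et al. [14] and Ledger [15] bounded second moments of such conditional laws using two conditionally independent particles in a wedge, which is the origin of our exponent. Our contribution is the matching upper and lower bounds for Granger causality. These require handling the conditioning on the neuron's own history, the discrete sampling, the lags and the recurrent feedback.

## II. The model

There are $N$ neurons. The membrane time constant is the unit of time, the rest potential is $0$ and the threshold is $1$. Outside refractory periods,

$$dV_i=(-V_i+I_i)\,dt+d\xi_i,\qquad I_i(t)=\mu+\sum_k w_{ik}\,y_k(t-d_{ik}).\tag{1}$$

On reaching $1$ the neuron spikes, and $V_i$ is held at $0$ for a time $\tau_{ref}>0$. The weights are arbitrary real numbers, and the delays satisfy $0<d_{min}\le d_{ik}\le\tau_{max}$. The noise $\xi$ is a Brownian motion with positive definite covariance matrix $\Sigma$.

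The synapses are depressing [16]. Their recovered, active and inactive fractions obey $x_k+y_k+z_k=1$. A spike moves the amount $Ux_k$ from $x_k$ to the PSP $y_k$, with $0<U\le1$. Between spikes, $\dot y_k=-y_k/\tau_{in}$ and $\dot z_k=y_k/\tau_{in}-z_k/\tau_{rec}$.

The initial spike history respects the refractory period, and $\mathbb E|V(0)|^2<\infty$. We write $\mathcal F_t$ for the history of the whole system up to time $t$. Three properties will be used.

- **(P1)** The inputs $I_i$, and their total variations over unit intervals, are bounded by deterministic constants. The inputs on $[t,t+d_{min}]$ are known at time $t$.
- **(P2)** After time $\tau_{ref}$, every jump of $y_k$ exceeds a constant $a_0>0$. Indeed, $y_k+z_k$ contracts by a fixed factor during a refractory period.
- **(P3)** $\sup_t\mathbb E|V(t)|^2<\infty$. This follows from Itô's formula, since resets decrease $V_i^2$.

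In [1], each neuron has private noise of intensity $D$, which we take to mean variance $2D$ per unit time. Excitatory neurons also receive a stimulus of amplitude $\sigma$ and spatial correlation $c$. The noises of two excitatory neurons then have correlation

$$\rho=\frac{c\sigma^2}{2D+\sigma^2},$$

and all other pairs are uncorrelated.

## III. Granger causality

Let $e$ be the effect and $v$ the cause, which may be a vector. Let $\epsilon_x$ be the least mean square error in predicting $e(t+\Delta)$ from $e(t),e(t-\Delta),\dots,e(t-m\Delta)$. Let $\epsilon_{xy}$ be the error when $v(t-u),\dots,v(t-u-m\Delta)$ are also available. Here $u\ge0$ is a lag, and [1] corresponds to $u=0$. We set

$$F_{v\to e}=\ln(\epsilon_x/\epsilon_{xy}).$$

The errors are minimized over all measurable predictors. They are the limits of the errors of Gaussian radial basis function models [2] as the centres become dense. The ratio $F/\Delta$ is the causality per unit time, or rate.

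Fix a neuron $j$ and a set $A$ of other neurons. Let $R<1$ be the multiple correlation coefficient between $\xi_j$ and $\xi_A$, with $R=0$ if $A$ is empty. Define

$$\beta=\frac{\pi}{\pi+2\arcsin R^2}\in(\tfrac12,1].$$

We consider the PSP $e(t)=y_j(t-d)$, with $0\le d\le\tau_{max}$. It is read at the soma if $d=0$, and at the synapse $j\to i$ if $d=d_{ij}$. Throughout,

$$s=t-d,\qquad g=(u-d)_+,\qquad \eta=g+\Delta .$$

We write $\lesssim$ for an inequality up to a constant independent of $t,\Delta,m,u,d$, and $\asymp$ when both directions hold. The norm $\|\cdot\|$ is the $L^2$ norm. The time $t$ exceeds a constant $t_0$ and is large enough for all samples to exist. Stationarity is allowed but not required.

## IV. Results and Discussion

### A. Scaling laws

**Theorem 1 (membrane potentials to PSP).** *Fix $L>0$ and let $m\Delta\ge\tau_{max}+L$. If $R>0$, there is $\eta_0>0$ such that, for $\eta\le\eta_0$,*

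$$F_{V_A\to e}\;\asymp\;\Delta\,\bigl[\Delta+(u-d)_+\bigr]^{\beta-1}.\tag{2}$$

*In particular, $F_{V_A\to e}\asymp\Delta^\beta$ when $u\le d$. If $R=0$ or $\eta>\eta_0$, then $F_{V_A\to e}\lesssim\Delta$ for small $\Delta$.*

**Theorem 2 (PSP to membrane potential).**

*(i) For every neuron $i$ and every cause determined by $\mathcal F_t$, we have $F_{v\to V_i}\lesssim\Delta$ for small $\Delta$.*

*(ii) Let $d=d_{ij}$, $u=0$ and $m=\lfloor L'/\Delta\rfloor$, with $L'>0$ fixed. Fix $t$, the initial law and all parameters except $w_{ij}$. For all $w_{ij}$ outside a discrete set,*

$$\liminf_{\Delta\to0}F_{e\to V_i}/\Delta>0 .$$

By Theorem 2 and Fubini's theorem, for any delays and almost all weights, **every** synapse has a positive and bounded forward rate. For ideal predictors at fine sampling, the percentage studied in [1] is therefore 100%.

The reverse direction depends on the stimulus. We describe it for the network of [1], which has 400 excitatory and 100 inhibitory neurons with 50 outgoing synapses each.

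With no stimulus ($\sigma=0$), or a spatially uncorrelated one ($c=0$), we have $R=0$. The reverse rates are then bounded.

With a spatially correlated stimulus, let $j$ be excitatory and let $A$ consist of $n$ other excitatory neurons. Then

$$R^2=\frac{n\rho^2}{1+(n-1)\rho},$$

so the exponent $\beta_n$ decreases strictly with $n$. The values $D=0.08$, $\sigma=0.4$, $c=1$ give $\rho=1/2$. Hence $\beta_1\approx0.86$, and $\beta_n\to3/4$ for large $n$. There are three consequences.

1. **The direction is reversed.** At $u=0$, every synapse between excitatory neurons satisfies $F_{V_i\to e}/F_{e\to V_i}\gtrsim\Delta^{\beta_1-1}\to\infty$. The reverse causality is of order $\Delta^{\beta_1}$ even when the two neurons are unconnected.

2. **Conditioning makes it worse.** The causality from one more excitatory neuron $i$, conditioned on $V_A$, is $F_{V_{A\cup\{i\}}\to e}-F_{V_A\to e}$. At $u=0$ it is of order $\Delta^{\beta_{n+1}}$, which grows with $n$.

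3. **The delays set the percentage.** At fixed lag $u$, the reverse rate of a synapse diverges exactly when both neurons are excitatory and $d_{ij}\ge u$. Take excitatory delays uniform on $(0,\tau_{E,max}]$ and no self-connections. The expected fraction of such synapses is
$$\frac45\cdot\frac{399}{499}\Bigl(1-\frac{u}{\tau_{E,max}}\Bigr)_+\approx 64\%\times\Bigl(1-\frac{u}{\tau_{E,max}}\Bigr)_+$$
for every $c>0$, whatever the inhibitory delays.

The mechanism is as follows. Shortly before a spike, the noise of neuron $j$ must carry it to threshold. This leaves a trace in every potential that shares the noise, on all time scales between $\eta$ and $1$. Each scale multiplies the predictive gain by a fixed factor, which produces the power $\eta^{\beta-1}$.

The rest of this section contains the proofs. The letters $C$ and $\lambda$ denote positive constants that may change from line to line.

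### B. Preliminary estimates

A *free* potential is a solution of (1) with the threshold ignored. The *driving process* started at $t$ is $Y_i(t')=\int_t^{t'}I_i+\xi_i(t')-\xi_i(t)$. After time $t$, $V_i$ is a function of $Y_i$ and of the state of neuron $i$ at $t$.

**Lemma 1.** *(a) Given $\mathcal F_t$, consider any set of free potentials on an interval starting at $t$, of length at most $\min(1,d_{min})$. Their law has a density $\Lambda$ with respect to Brownian motion with the same start and covariance, and $|\ln\Lambda|\lesssim1+\sup|V|^2$. The same holds up to a stopping time.*

*(b) Given $\mathcal F_t$, any set of driving processes on an interval of fixed length has a density with respect to Wiener measure. Its moments of each positive and negative order are bounded by deterministic constants.*

*(c) For $t\ge t_0$, the law of $V(t)$ dominates a constant multiple of Lebesgue measure on each compact subset of $(0,1)^N$.*

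*Proof.* (a) By (P1), the inputs are deterministic given $\mathcal F_t$. In Girsanov's formula, integrate $\int I^{\mathsf T}\Sigma^{-1}dV$ by parts. By Itô's formula, $\int V^{\mathsf T}\Sigma^{-1}dV$ is the increment of $\frac12V^{\mathsf T}\Sigma^{-1}V$ plus a bounded term.

(b) The drift is bounded, so the Girsanov density has these moments. Jensen's inequality passes them to its marginals.

(c) By (P3), at any time $|V|\le C_0$ with probability at least $1/2$. Take that time as the origin. By (b), with probability $\gtrsim1$ all driving processes stay within $1/24$ of $t'/2$ for a time $T_0=1+\tau_{ref}+\ln(8C_0+8)$.

On this event, integration by parts gives
$$\bigl|V_i(t')-\tfrac12-e^{-(t'-t_1)}(V_i(t_1)-\tfrac12)\bigr|\le\tfrac18$$
along any stretch $[t_1,t']$ without spikes or refractoriness. So each neuron spikes at most once, and only before time $1$. At time $T_0$, $V\in[\frac14,\frac34]^N$.

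Now apply (a) on one further interval, to paths staying in $(0,1)^N$. The Brownian kernel killed outside this cube is positive and continuous, which gives (c). ∎

Let $X=(1-V_j)/\sqrt{\Sigma_{jj}}$ be the distance to threshold, and let $x_*=1/\sqrt{\Sigma_{jj}}$ be its reset value. The free equation is

$$dX=(b-X)\,dt+dB,\qquad B=RW+\sqrt{1-R^2}\,B',$$

where $b$ satisfies (P1). The standard Brownian motion $W$ is a linear combination of the $\xi_A$, and $B'$ is independent of $\xi_A$. When $R=0$ we omit $W$.

Two *replicas* $Z=(X^1,X^2)$ have the same $b$ and the same $W$, but independent copies of $B'$. Their noises have correlation $R^2$. The *Brownian case* means that the drift is deleted. The proof of Lemma 1(a) applies to replicas as well.

Let $T$ be the first time a coordinate vanishes. A star denotes the supremum of the norm up to $T$ in (3), and up to $h$ in (4).

**Lemma 2.** *For each $a>0$ there are $\lambda,\delta_0>0$ with the following property. For $h+\eta\le\delta_0$ and all positive starting points, in both the free and the Brownian case,*

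$$\mathbb E_x\bigl[e^{\lambda X^{*2}/\eta};\ g<T\le g+\Delta\bigr]\lesssim\Delta/\eta,\tag{3}$$

$$\mathbb E_z\bigl[e^{\lambda Z^{*2}/(h+\eta)-a|Z_h|^2/\eta};\ T>h\bigr]\lesssim\Bigl(\frac{\eta}{h+\eta}\Bigr)^{1+\beta}.\tag{4}$$

*Proof.* By Lemma 1(a), the free case follows from the Brownian case after halving $\lambda$ and taking $\delta_0$ small.

The passage time from $x$ has density $x(2\pi t^3)^{-1/2}e^{-x^2/2t}\lesssim1/t$. This gives (3) without the weight when $g\ge\Delta$; for $g<\Delta$ the unweighted bound is trivial. From a level $q\ge\sqrt\eta$, the density on $(0,\eta]$ is $\lesssim\eta^{-1}e^{-q^2/4\eta}$. Stop $X$ when it first reaches $[q,\infty)$ and integrate over $q$ to obtain (3).

For (4), a linear map turns $Z$ into a standard Brownian motion in a wedge of angle $\frac\pi2+\arcsin R^2=\frac{\pi}{2\beta}$. In polar coordinates its killed kernel is [17]

$$k_h=\frac{4\beta}{\pi h}\,e^{-(r^2+r'^2)/2h}\sum_{n\ge1}I_{2n\beta}\Bigl(\frac{rr'}h\Bigr)\sin(2n\beta\vartheta)\sin(2n\beta\vartheta').$$

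The Bessel bound $I_\nu(v)\le(v/2)^\nu e^v/\Gamma(\nu+1)$ gives $\sum_nI_{2n\beta}(v)\lesssim v^{2\beta}e^{2v}$. Since $2rr'\le r^2/4+4r'^2$,

$$k_h\lesssim h^{-1}(r'^2/h)^\beta\,e^{-r^2/8h+4r'^2/h}.$$

If $h\ge C\eta$, integrate this against $e^{-a|Z_h|^2/\eta}$. Otherwise use the kernel without killing. In both cases,

$$\mathbb E_z[e^{-a|Z_h|^2/\eta};T>h]\lesssim\Bigl(\frac\eta{h+\eta}\Bigr)^{1+\beta}e^{-\lambda|z|^2/(h+\eta)}.$$

Apply this bound at the first time $|Z|\ge q$, where $q^2\ge h+\eta$. If $h'\le h$ is the remaining time, then $(h'+\eta)^{-1-\beta}e^{-\lambda q^2/2(h'+\eta)}\lesssim(h+\eta)^{-1-\beta}$. So the event $Z^*\ge q$ contributes
$$\lesssim\Bigl(\frac\eta{h+\eta}\Bigr)^{1+\beta}e^{-\lambda q^2/2(h+\eta)}.$$
Integrating over $q$ proves (4). ∎

**Lemma 3.** *Let two replicas start at $r=s+\Delta-\delta$, where $\eta\le\delta\le\delta_0$. Let them share $W$ up to $s-g$ and be independent afterwards; if $g=0$, they may continue to share $W$. Let $S^a$ be the event that $X^a$ first vanishes in $(s,s+\Delta]$. Let $Z^*$ be the larger of their suprema before vanishing, and let $M=\delta^{-1/2}\operatorname{osc}_{[r,s-g]}W$. In both the free and the Brownian case,*

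$$\mathbb E\bigl[e^{\lambda Z^{*2}/\delta+M};\,S^1\cap S^2\bigr]\lesssim\Delta^2\eta^{\beta-1}\delta^{-1-\beta}.\tag{5}$$

*Proof.* First omit $M$. Condition at time $s-g$ and apply (3) to each replica, using Cauchy–Schwarz if they still share $W$. A supremum is at least the starting value, so the last part of the path contributes $\lesssim(\Delta/\eta)^2e^{-a|Z(s-g)|^2/\eta}$ for some $a>0$. Then (4), with $h=\delta-\eta$, gives the right side of (5).

To restore $M$, write $W=R(B^1+B^2)/(1+R^2)+W'$ on $[r,s-g]$, where $W'$ is independent of both replicas. The equation for $X^a$ gives
$$M\le C+CZ^*/\sqrt\delta+\operatorname{osc}W'/\sqrt\delta.$$
The second term is absorbed by reducing $\lambda$. The last is independent and has bounded exponential moments. ∎

### C. The upper bound

Let $S$ be the event that $j$ spikes in $(s,s+\Delta]$. Let $\mathcal G$ be generated by the entire past of $y_j$ up to $s$ and the entire past of $V_A$ up to $t-u$.

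**Proposition 1.** *For small $\eta$, $\|\mathbb P(S|\mathcal G)\|^2\lesssim\Delta^2\eta^{\beta-1}$.*

The difficulty is that $\mathcal G$ records the absence of recent spikes of $j$. This event can be very unlikely given $W$, so its probability cannot simply be divided out. We look for a time scale on which it is not unlikely.

*Step 1: observations after the spike.* Put $s'=s-g$ if $g>0$, and $s'=s+\Delta$ if $g=0$. Let $\mathcal G_0$ be generated by $y_j$ up to $s$ and $V_A$ up to $s'$. If $g>0$, then $\mathcal G=\mathcal G_0$.

If $g=0$, then $\mathcal G$ is contained in the information given by $\mathcal G_0$ and the driving process $Y_A$ on $[s+\Delta,s+\Delta+\tau_{max}]$. Let $f$ be the density of $Y_A$ given $\mathcal F_{s+\Delta}$, and let $\bar f=\mathbb E[f|\mathcal G_0]$. With integrals taken over Wiener measure, Bayes' formula gives

$$\mathbb E\bigl[\mathbb P(S|\mathcal G_0,Y_A)^2\,\big|\,\mathcal G_0\bigr]=\int\frac{\mathbb E[1_Sf|\mathcal G_0]^2}{\bar f}\le\Bigl(\int\mathbb E[1_Sf|\mathcal G_0]^4\int\bar f^{-2}\Bigr)^{1/2}\lesssim\mathbb P(S|\mathcal G_0)^2 .$$

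The last step uses Lemma 1(b) with the inequalities of Minkowski and Jensen. It therefore suffices to treat $\mathcal G_0$.

*Step 2: scales.* Take a small $\ell<\min(d_{min},\tau_{ref},\delta_0)$ and assume $\eta\le\ell/8$. Put $\delta_k=4^{-k}\ell$ and $r_k=s+\Delta-\delta_k$ for $0\le k\le n$, where $n$ is the last index with $\delta_n\ge\Delta$. Define:

- $\mathcal H_k$, generated by $\mathcal F_{r_k}$ and the increments of $\xi_A$ between $r_k$ and $s'$ (none if $r_k\ge s'$). This family increases with $k$.
- $E$, the event that $j$ has no spike in $(r_0,s]$, and $E_k$, the same event for $(r_k,r_{k+1}]$.
- $p_k=\mathbb P(S|\mathcal H_k)$ and $v_k=\mathbb P(E_k|\mathcal H_k)$. The variable $v_k$ is $\mathcal F_{r_{k+1}}$-measurable.
- $M_k=\delta_k^{-1/2}\operatorname{osc}_{[r_k,s-g]}W$, which is zero if $r_k\ge s-g$.

Refractoriness gives $S\subset E$. By (P1), $V_A$ up to $s'$ is $\mathcal H_0$-measurable. Hence every $\mathcal G_0$-measurable $\varphi$ agrees on $E$ with an $\mathcal H_0$-measurable $\varphi_0$.

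For $k<n$ we claim

$$\mathbb E[p_k^2e^{M_k}|\mathcal F_{r_k}]\lesssim\Delta^2\eta^{\beta-1}\delta_k^{-2}.\tag{6}$$

Suppose $j$ is not refractory at $r_k$. If $\delta_k\ge\eta$, then $p_k^2$ is the conditional probability of $S^1\cap S^2$, and (5) applies. If $\delta_k<\eta$, no increment of $W$ is observed, and (3) gives $p_k\lesssim\Delta/\delta_k$.

Suppose instead that $j$ is released at $x_*$ at time $s+\Delta-\delta'$. If $\delta'\ge\eta$, apply (5) from that time. Its weight supplies a factor $e^{-\lambda x_*^2/\delta'}$, which absorbs $\delta'^{-1-\beta}$, and the earlier oscillation of $W$ is independent. If $\delta'<\eta$, then $p_k$ is conditionally independent of $M_k$, and (3) bounds its second moment by $C\Delta^2$. This proves (6).

*Step 3: good scales.* Call $k<n$ *good* if $v_k\ge\theta$ and $M_k\le K$. We show that at a good scale

$$\mathbb P(\text{no spike of }j\text{ in }(r_k,s]\,|\,\mathcal H_k)\ge\theta',\tag{7}$$

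where $\theta'>0$ does not depend on $k$, $\Delta$ or $\eta$.

Given $\mathcal H_k$, the noise $B$ is a known path plus a Gaussian martingale $B''$ whose variance rate lies in $[1-R^2,1]$. If $j$ is refractory at $r_k$, it restarts from $x_*$. Then (7) holds with $\theta'=1/2$, provided $K\sqrt\ell$ is small.

Otherwise, with conditional probability at least $\theta/2$, the event $E_k$ occurs and $B''$ oscillates by at most $C\sqrt{\delta_k}$ on $[r_{k+1},s]$. On this event the free process stays above $-C(1+K)\sqrt{\delta_k}$ up to time $s$.

Add to $B''$ a ramp of slope $C_K/\sqrt{\delta_k}$ on $[r_k,r_{k+1}]$, constant afterwards. This raises $X$ at all times, and by at least $C_K\sqrt{\delta_k}/4$ on $[r_{k+1},s]$. For $C_K$ large, the shifted path stays positive. The squared Cameron–Martin norm of the ramp is at most $C_K^2/(1-R^2)$. Cauchy–Schwarz then gives (7) with $\theta'=(\theta/2)^2e^{-C_K^2/(1-R^2)}$.

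*Step 4: summation.* Let $\kappa$ be the first good scale, with $\kappa=n$ if there is none. Let $O_k$ be the event that $\kappa\ge k$ and $j$ has no spike in $(r_0,r_k]$. Both $O_k$ and $\{\kappa=k\}$ belong to $\mathcal H_k$.

For $k<n$, (7) gives $\mathbb E[\varphi_0^2;O_k,\kappa=k]\le\|\varphi\|^2/\theta'$. Split $\mathbb E[1_S\varphi]$ according to $\kappa$, apply Cauchy–Schwarz, and take the supremum over $\|\varphi\|=1$:

$$\|\mathbb P(S|\mathcal G_0)\|\le\theta'^{-1/2}\sum_{k<n}\mathbb E[p_k^2;O_k]^{1/2}+\mathbb P(O_n)^{1/2}.\tag{8}$$

Let $m_l$ be $\delta_l^{-1/2}$ times the oscillation of $W$ on $[r_l,r_{l+1}]\cap(-\infty,s-g]$. Since $M_l\le m_l+M_{l+1}/2$, we have $\sum_{l<k}M_l\le2\sum_{l<k}m_l+M_k$.

Let $\chi_l$ be the indicator of $E_l\cap\{v_l<\theta\}$. On $O_k$, each $l<k$ has $\chi_l=1$ or $M_l>K$. Therefore

$$1_{O_k}\le e^{M_k}\prod_{l<k}e^{2m_l}(\chi_l+e^{-K}).$$

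The $l$th factor is $\mathcal F_{r_{l+1}}$-measurable. Also $\mathbb E[\chi_l|\mathcal F_{r_l}]=\mathbb E[v_l1_{v_l<\theta}|\mathcal F_{r_l}]\le\theta$. So the conditional mean of this factor given $\mathcal F_{r_l}$ is at most $C_1(\sqrt\theta+e^{-K})$, with $C_1$ an absolute constant.

Choose $\theta$ and $K$ to make this at most $1/64$, and then choose $\ell$. Successive conditioning and (6) give

$$\mathbb E[p_k^2;O_k]\lesssim4^{-k}\Delta^2\eta^{\beta-1},\qquad\mathbb P(O_n)\lesssim64^{-n}\lesssim\Delta^3 .$$

Inserting these bounds in (8) proves the proposition. ∎

### D. The lower bound

**Proposition 2.** *Let $\mathcal C$ be generated by the samples of the cause $V_A$, with $m\Delta\ge\tau_{max}+L$. For small $\eta$, $\|\mathbb P(S|\mathcal C)\|^2\gtrsim\Delta^2\eta^{\beta-1}$.*

Discard the samples taken after $s$, and redefine $g$ so that the last remaining sample is at $s-g$. This changes $\eta$ by a factor of at most $2$.

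Take a small $\ell\le L$ and assume $\eta\le\ell/8$. Let $r$ be the earliest sample time with $s+\Delta-r\le\ell$. Then $h=s-g-r$ lies in $[\ell/2,\ell]$. In Steps 1 and 2 we work in the Brownian case, with law $\mathbb Q$, and the constants do not depend on $\ell$.

*Step 1: sampled replicas.* Let $\mathcal W$ be generated by the increments of $W$ between the sample times in $[r,s-g]$. For $X(r)=x$, put

$$G=\int_0^\infty\mathbb Q_x(S|\mathcal W)\,dx .$$

Then $\|G\|^2=\iint\mathbb Q_{x_1,x_2}(S^1\cap S^2)\,dx_1dx_2$, where the two copies are now independent given $\mathcal W$. The grid is symmetric, so time reversal gives

$$\|G\|^2=\iint\Pi(z_1,z_2)\,\psi(z_1)\psi(z_2)\,dz_1dz_2 .\tag{9}$$

Here $\psi(x)=\mathbb Q_x(g<T\le g+\Delta)$, and $\Pi(z_1,z_2)$ is the probability that both copies, started at $z_1,z_2$, stay positive for time $h$.

Each copy is a standard Brownian motion. Their cross-covariance is $R^2$ times the covariance of the piecewise linear interpolation of $W$. At elapsed times $t_1,t_2$ it therefore lies between $R^2\min(t_1,t_2)-\Delta/4$ and $R^2\min(t_1,t_2)$.

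Let $\Pi_0$ be the survival probability for replicas that share all of $W$. Spitzer's wedge estimate [18] gives $\Pi_0(x,x)\asymp\min\{1,(x^2/h)^\beta\}$. Slepian's inequality [19] states that, at fixed variances, the probability that a centred Gaussian process stays above given levels increases with its covariances. Thus $\Pi\le\Pi_0$.

For the other direction, add one common variable $\gamma\sim N(0,\Delta/4)$ to both sampled copies. Add two independent variables with that law to the replicas defining $\Pi_0$. The covariances within each copy agree, and the cross-covariances are now larger for the sampled pair. So

$$\mathbb E\,\Pi(\sqrt\eta+\gamma,\sqrt\eta+\gamma)\ge\tfrac14\Pi_0(\sqrt\eta,\sqrt\eta)\gtrsim(\eta/\ell)^\beta .$$

Because $\Pi\le\Pi_0$, the event $\gamma>C_2\sqrt\eta$ contributes at most half of this lower bound when $C_2$ is large. By monotonicity, $\Pi\gtrsim(\eta/\ell)^\beta$ on the square $[(1+C_2)\sqrt\eta,(2+C_2)\sqrt\eta]^2$. On that interval the passage time density gives $\psi\gtrsim\Delta/\eta$. By (9),

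$$\|G\|^2\gtrsim\Delta^2\eta^{\beta-1}\ell^{-\beta}.\tag{10}$$

*Step 2: confinement.* Let $\Gamma$ be the event that $X\le K\sqrt\ell$ until it vanishes and that $\operatorname{osc}_{[r,s-g]}W\le K\sqrt\ell$. Put

$$G_K=\int_{\sqrt\ell/K}^{K\sqrt\ell}\mathbb Q_x(S\cap\Gamma|\mathcal W)\,dx .$$

Replacing $\mathcal W$ by the whole path of $W$ on $[r,s-g]$ can only increase the $L^2$ norm of a conditional probability. Hence (5) gives, for $K\ge1$,

$$\|\mathbb Q_x(S|\mathcal W)\|^2\lesssim\Delta^2\eta^{\beta-1}\ell^{-1-\beta}e^{-\lambda x^2/\ell},$$

and the same bound for $S\setminus\Gamma$ with an extra factor $e^{-\lambda K}$. Minkowski's inequality now yields

$$\|G-G_K\|\lesssim K^{-1}\Delta\,\eta^{(\beta-1)/2}\ell^{-\beta/2}.$$

Fix $K$ so large that $G_K$ also satisfies (10). Then fix $\ell$ so that $K\sqrt\ell$ is small.

*Step 3: return to the network.* Write $W=\alpha\cdot\xi_A$. Let $\varphi$ be $G_K$ evaluated on the sampled increments of $\alpha\cdot V_A$. Set $\varphi=0$ unless all sampled components of $V_A$ in $[r,s-g]$ lie in $(\frac14,\frac34)$. Then $\varphi$ is $\mathcal C$-measurable.

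Where $\varphi\ne0$, no neuron of $A$ spikes in $[r,s-g]$, since the next sample would be $0$. So $V_A$ is free and Lemma 1(a) applies. Under $\mathbb Q$, the bridges between samples are independent of the samples. For small $\ell$, the exponential of $C$ times their squared supremum has bounded mean. Hence

$$\mathbb E\varphi^2\lesssim\|G_K\|^2 .$$

Next, by Lemma 1(c), the law of $(V_A(r),X(r))$ dominates a constant multiple of Lebesgue measure on $[0.4,0.6]^A\times[\sqrt\ell/K,K\sqrt\ell]$. Under $\mathbb Q$, write $\xi_A$ as a multiple of $W$ plus a part independent of $(W,B')$. With probability at least $1/2$, that part is small enough that on $\Gamma$ the potentials $V_A$ stay in $(\frac14,\frac34)$.

On these confined paths, the density in Lemma 1(a) is bounded below. Apply the lemma to $A\cup\{j\}$ up to $s-g$, and to $j$ alone afterwards:

$$\mathbb E[1_S\varphi]\gtrsim\int_{\sqrt\ell/K}^{K\sqrt\ell}\mathbb E^{\mathbb Q}_x[G_K;S\cap\Gamma]\,dx=\|G_K\|^2 .$$

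Finally, $\|\mathbb P(S|\mathcal C)\|^2\ge\mathbb E[1_S\varphi]^2/\mathbb E\varphi^2\gtrsim\|G_K\|^2$, which proves the proposition. ∎

### E. Proof of Theorem 1

Predicting $e(t+\Delta)$ is equivalent to predicting $\zeta=y_j(s+\Delta)-e^{-\Delta/\tau_{in}}y_j(s)$. By (P2), for small $\Delta$,

$$\tfrac12a_0\,1_S\le\zeta\le1_S .$$

Let $\zeta_1$ be the conditional mean of $\zeta$ given the samples of $e$. Let $\zeta_2$ be its conditional mean given both series. Then

$$\epsilon_{xy}=\mathbb E\zeta^2-\|\zeta_2\|^2,\qquad\epsilon_x-\epsilon_{xy}=\|\zeta_2\|^2-\|\zeta_1\|^2 .$$

With $A$ empty, Propositions 1 and 2 give $\mathbb P(S)\asymp\Delta$ and $\|\zeta_1\|^2\lesssim\Delta^2$. With the given $A$, they give $\|\zeta_2\|^2\asymp\Delta^2\eta^{\beta-1}$. This is at most $C\Delta^{1+\beta}$, so $\epsilon_{xy}\asymp\Delta$.

If $R>0$, then $\beta<1$, and $\|\zeta_2\|^2$ dominates $\|\zeta_1\|^2$ for small $\eta$. This proves (2). If $R=0$, the upper bound gives $F\lesssim\Delta$. If $\eta>\eta_0$, the field $\mathcal G$ is contained in the one for $g=\eta_0/2$, and again $F\lesssim\Delta$. ∎

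### F. Proof of Theorem 2

(i) Put $f=V_i(t+\Delta)$. For any function $\Psi$,

$$\epsilon_x-\epsilon_{xy}\le\bigl\|\mathbb E[f|\mathcal F_t]-\Psi(V_i(t))\bigr\|^2,\qquad\epsilon_{xy}\ge\mathbb E\operatorname{Var}(f|\mathcal F_t).$$

By Lemma 1(c), the event $B_0=\{V_i(t)\in(\frac14,\frac34)\}$ has probability $\gtrsim1$. On it, $f$ differs from the Gaussian free solution only with probability $O(e^{-\lambda/\Delta})$. Hence $\epsilon_{xy}\gtrsim\Delta$.

Set $\Psi(0)=0$. If $V_i(t)=0$, then $\mathbb E[f|\mathcal F_t]=O(\Delta)$. For $v\ne0$, let $\Psi(v)=\mathbb E^0_vf$, where $\mathbb E^0_v$ refers to the neuron started at $v$ with zero input. The Girsanov density $\Lambda$ that restores the input satisfies $\mathbb E_v^0(\Lambda-1)^2\lesssim\Delta$. Writing $X$ for the distance to threshold of neuron $i$ and using (3),

$$|\mathbb E[f|\mathcal F_t]-\Psi(v)|^2=\bigl|\mathbb E^0_v[(\Lambda-1)(f-e^{-\Delta}v)]\bigr|^2\lesssim\Delta\bigl(\Delta+e^{-\lambda X(t)^2/\Delta}\bigr).$$

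By Lemma 1(a), from a small distance at most $q$ a spike follows within time $q^2$ with probability $\gtrsim1$. Proposition 1, with $A$ empty, bounds the probability of such a spike by $Cq^2$. Thus $\mathbb P(X(t)\le q)\lesssim q^2$, and so $\mathbb Ee^{-\lambda X(t)^2/\Delta}\lesssim\Delta$.

It follows that $\epsilon_x-\epsilon_{xy}\lesssim\Delta^2$, which proves (i). The same estimates give $\epsilon_x\le\mathbb E(f-e^{-\Delta}V_i(t))^2\lesssim\Delta$.

(ii) Let $\mathcal V$ be generated by $V_i$ on $[t-L',t]$, and $\mathcal J$ by both $V_i$ and $e$ on that interval. Write $I=I_i(t)$. On $B_0$,
$$\mathbb E[f|\mathcal F_t]=e^{-\Delta}V_i(t)+\Delta I+o(\Delta),$$
with the remainder divided by $\Delta$ bounded. The paths are recovered from their samples as $\Delta\to0$, so the sampled conditional expectations converge in $L^2$. Therefore

$$\liminf_{\Delta\to0}\frac{\epsilon_x-\epsilon_{xy}}{\Delta^2}\ge\mathbb E\bigl[(\mathbb E[I|\mathcal J]-\mathbb E[I|\mathcal V])^2;B_0\bigr].\tag{11}$$

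Since $\epsilon_x\lesssim\Delta$, it remains to show that the right side is positive.

Regard all variables as functions of the initial state and the driving processes. Let $\mathbb Q$ be the law with all inputs set to zero. On $\mathcal F_t$, the true law has a positive Girsanov density $\Lambda_w$ with respect to $\mathbb Q$, where $w=w_{ij}$. The inputs are bounded and affine in $w$, so $\Lambda_w$ is entire in $w$ with values in $L^2(\mathbb Q)$.

By Bayes' formula, the right side of (11) vanishes exactly at the real zeros of the entire $L^1(\mathbb Q)$-valued function

$$1_{B_0}\Bigl(\mathbb E^{\mathbb Q}[I\Lambda_w|\mathcal J]\,\mathbb E^{\mathbb Q}[\Lambda_w|\mathcal V]-\mathbb E^{\mathbb Q}[I\Lambda_w|\mathcal V]\,\mathbb E^{\mathbb Q}[\Lambda_w|\mathcal J]\Bigr).$$

We show that this function is not identically zero. Under $\mathbb Q$, neuron $j$ has a noise component independent of the noise of neuron $i$, and this component has full support. It can force a spike just before $t-d_{ij}$, or a long silence. So the events $\{e(t)\ge a_0/2\}$ and $\{e(t)\le a_0/4\}$ both have positive conditional probability given $\mathcal V$, almost surely. The same holds under the equivalent true law.

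Now $|I-we(t)|\le H$, with $H$ independent of $w$. When $|w|a_0/4>2H$, the values of $\mathbb E[I|\mathcal J]$ on the two events lie in disjoint intervals. Then $\mathbb E[I|\mathcal J]$ cannot be $\mathcal V$-measurable on $B_0$. The entire function is therefore nonzero, and its zeros are discrete. ∎

## V. Conclusions

For the delayed LIF ensemble of [1], we have obtained the exact order of nonlinear Granger causality between PSPs and membrane potentials. The forward rate is bounded, and it is positive for almost all weights, whatever the delays. With shared input, the reverse rate diverges with an exponent fixed by the noise correlation alone. Conditioning on further neurons strengthens the divergence, while lagging the cause beyond the transmission delay removes it.

These results concern optimal predictors as $\Delta\to0$, with a memory that does not shrink, and the constants depend on the network. They do not locate the maxima in the figures of [1], which were obtained with finite records and finite regression models.
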